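\documentclass[pra,aps]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Collective excitations in a superfluid trapped Fermi gas
beyond the hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the collective modes of a weakly interacting superfluid Fermi gas in an
isotropic trap, including the outer part of the cloud where the gap is smaller
than the temperature $T$ or the trap frequency $\Omega$. To leading order in the
coupling $\lambda$ the spectrum depends only on
$x=\lambda\ln[T_c/\max(T,\Omega)]$, and for all multipolarities it follows from
one explicit equation. The known hydrodynamic frequencies are upper bounds,
approached as $x^{-9}$ with a coefficient obtained in closed form. Modes above a
threshold frequency have widths of order $\Omega$ even at $T=0$. The lowest
quadrupole mode becomes damped when $x$ falls below $\sqrt2-1$.
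\end{abstract}
\maketitle

PACS number(s): 03.75.Ss, 03.75.Kk, 67.85.De

\vspace{4mm}

Collective oscillations are among the most precise probes of pairing in trapped
Fermi gases. For a weakly attractive gas in an isotropic trap of frequency
$\Omega$, Baranov and Petrov \cite{BP} found the phase modes at $T,\Omega\ll T_c$
to have the frequencies
\begin{equation}
\big(E^{(0)}_{nl}/\Omega\big)^2=l+\tfrac43\,n(n+l+2),
\label{hydro}
\end{equation}
and estimated their coupling to single-particle excitations as
$\exp(-T_c/\Omega)$. This hydrodynamic theory has been extended to anisotropic
traps \cite{aniso}, to other equations of state \cite{eos}, and by gradient terms
\cite{grad}. It requires a large local gap, however, and the gap vanishes
exponentially towards the edge of the cloud, where low-lying in-gap states reside
\cite{B} (see \cite{BOR} for the unitary gas). Numerical solutions of the
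linearized Bogolyubov-de Gennes equations \cite{QRPA,GKU} and of the
quasiparticle kinetic equation \cite{U} show that quasiparticles can shift the
modes, damp them strongly, and produce a second quadrupole peak. An analytic
solution of the kinetic equation was obtained only after replacing the gap by a
constant \cite{US}. The closest solved problem is a polarized gas with a
superfluid core and a collisionless shell \cite{LVS}. There the atoms are
reflected specularly by the core, and the monopole modes were shown to be damped
by a resonance with the time of flight through the shell.

In this paper we solve the problem for the unpolarized gas in the weak coupling
limit, for all multipolarities and any ratio $T/\Omega$. We show that the
self-consistent gap divides the cloud into a hydrodynamic core and a ballistic
shell of comparable size, and we derive the conditions that join them. This leads
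to the dispersion equation (\ref{disp}) below, which contains
Eq.~(\ref{hydro}) as a limiting case. We then use it to obtain the frequency
shifts, the damping thresholds and the damping rates.

We consider two equally populated components of mass $m$ with scattering length
$a<0$. The small parameter is $\lambda=2p_F|a|/\pi$, where $p_F$ is the Fermi
momentum at the center, and $T_c\sim\varepsilon_Fe^{-1/\lambda}$. We take
$\lambda\to0$ at a fixed positive value of
\begin{equation}
x=\lambda\ln(T_c/T_*),\qquad T_*=\max(T,\Omega).
\label{x}
\end{equation}
The conditions $T,\Omega\ll T_c$ then hold for every $x$. Our approximations are
of the same kind as in Ref.~\cite{BP}. We use quasiclassical mean-field theory
without collisions ($\lambda^2T^2/\varepsilon_F\ll\Omega$), omit the Hartree
field, which is of relative order $\lambda$, and take the local value of the gap
where it is much larger than $T_*$. We also assume that the phase of the order
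parameter varies slowly, in a weak sense specified after Eq.~(\ref{core}).

We set $\hbar=\Omega=1$, and measure the position ${\bf R}$ and the velocity
${\bf v}$ in units of the Thomas-Fermi radius and of $p_F/m$. The Fermi surface
$R^2+v^2=1$ is covered by the classical orbits
${\bf R}(s)={\bf R}\cos s+{\bf v}\sin s$. A prime denotes $d/ds$, and
$\langle\dots\rangle$ is the average over the direction of ${\bf v}$. The
invariant measure on the Fermi surface is $d\Sigma=v\,d^3R\,d\hat{\bf v}/4\pi$.
Each orbit is treated as a line carrying the Andreev Hamiltonian \cite{And}
\begin{equation}
h=-i\sigma_3\partial_s+\Delta(s)\sigma_1,
\label{h}
\end{equation}
with integrals and traces taken per period. The equilibrium gap $\Delta\ge0$
obeys the Eilenberger equations, which in Riccati form read \cite{Eil}
\begin{equation}
\Delta=\lambda v\langle F\rangle,\qquad
F=2\pi T\sum_{0<\epsilon<\epsilon_c}\frac{a_++a_-}{1+a_+a_-},\qquad
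\pm a_\pm'=\Delta(1-a_\pm^2)-2\epsilon a_\pm .
\label{gap}
\end{equation}
Here $\epsilon$ are the Matsubara frequencies, $\epsilon_c\sim\varepsilon_F$ is
the cutoff, and $0\le a_\pm\le1$. In terms of the density matrix $\rho=n_F(h)$
one has $F=-\pi\,{\rm tr}\,\sigma_1\rho(s,s)$.

The local solution of Eq.~(\ref{gap}) at zero temperature is
$\Delta\sim T_*\exp[(1/v_*-1/v)/\lambda]$, where
\begin{equation}
v_*=\frac1{1+x},\qquad R_*=\sqrt{1-v_*^2}.
\label{Rstar}
\end{equation}
In the core, $R<R_*$, the gap is thus exponentially larger than both $T$ and
$\Omega$. In the shell, $R>R_*$, the local solution fails because of the
proximity effect, and we need a separate bound. Let $M(R)$ be the maximum of
$\Delta$ outside the radius $R$. Since $v\le1$, integrating
$\pm a_\pm'\le\Delta-2\epsilon a_\pm$ over a time $d<R$ gives, outside this radius,
\[
a_\pm\le e^{-2\epsilon d}+M(R-d)\,\frac{1-e^{-2\epsilon d}}{2\epsilon}.
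\]
We insert this in the numerator of $F$ and replace the denominator by unity. With
$4\pi T\sum e^{-2\epsilon d}\le1/d$ and
$2\pi T\sum(1-e^{-2\epsilon d})/\epsilon\le\ln(\epsilon_c/T_*)+O(1)$ we obtain
\[
M(R)\le\lambda/d+[v(R)/v_*+O(\lambda)]\,M(R-d).
\]
For a fixed $R>R_*$ the square bracket is below some $\beta<1$ at all radii
larger than $(R+R_*)/2$. Iterating with steps $d_k=d_0\beta^{k/2}$ that add up to
$(R-R_*)/2$, we find
\begin{equation}
\Delta(R)\le\lambda\sum_{k\ge0}\beta^k/d_k=O(\lambda),\qquad R>R_*.
\label{tail}
\end{equation}

We now apply a weak potential $U({\bf R})e^{\omega t}$ with $\omega>0$, and
continue to real frequencies at the end. Particle-hole symmetry decouples the
modulus of the order parameter, which therefore becomes $\Delta e^{2i\varphi}$
with $\varphi=\varphi({\bf R})e^{\omega t}$. Removing the phase by a gauge
transformation adds to $h$ the term
\[
X=w\sigma_3+\varphi',\qquad w=\omega\varphi+U.
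\]
Using the eigenstates of $h$, we define for Hermitian operators the scalar
product
\[
(A,B)=\pi\sum_{ab}K_{ab}A^*_{ab}B_{ab},\qquad
K_{ab}=\frac{n_F(\varepsilon_b)-n_F(\varepsilon_a)}
{\varepsilon_a-\varepsilon_b}\ge0 .
\]
The map ${\cal D}A=i[h,A]$ is antisymmetric in this product, and for a function
$g(s)$
\begin{equation}
{\cal D}g=g'\sigma_3,\qquad {\cal D}(g\sigma_3)=g'+2\Delta g\sigma_2 .
\label{comm}
\end{equation}
The linearized equation of motion for the density matrix is
\begin{equation}
\delta\rho_{ab}=-K_{ab}(X+Z)_{ab},\qquad \omega(X+Z)=-{\cal D}Z.
\label{Z}
\end{equation}
The density $\nu$ and the current $j$ on an orbit are given, for an arbitrary
$g$, by
\begin{equation}
\int g\nu\,ds=-(g\sigma_3,X+Z),\qquad
\int gj\,ds=\int g\varphi'\,ds-(g,X+Z),
\label{nuj}
\end{equation}
where the term with $\varphi'$ is the diamagnetic current. The physical density
and current are $\langle\nu\rangle$ and $\langle{\bf v}j\rangle$ times the local
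density of states. The self-consistency condition for $\varphi$ is equivalent to
the continuity equation \cite{BMN,US},
\begin{equation}
\langle\omega\nu+j'\rangle=0 .
\label{cont}
\end{equation}

It is not necessary to solve these equations in the layer between the core and
the shell. The matching follows from two identities valid for any
$\Delta(s)\ge0$ and any $T$. First, a static perturbation $g\sigma_3$ is removed
from $h$ by the phase factor $\exp(-i\int g\,ds)$. At short distances
$\rho(s,s_1)\simeq\sigma_3/[2\pi i(s-s_1)]$, so that
$\delta\rho(s,s)=-g\sigma_3/2\pi$. This is the familiar Schwinger term, and it
means that
\begin{equation}
(\psi\sigma_3,g\sigma_3)=\int\psi g\,ds,\qquad
(\psi,g\sigma_3)=(\psi\sigma_2,g\sigma_3)=0 .
\label{id1}
\end{equation}

Second, let $S(g,\psi)=\int g'\psi'\,ds-(g',\psi')$. The free energy of a static
twist $\Delta\to\Delta e^{2ig}$ is $S(g,g)/2\pi$. In the original gauge the same
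twist adds $-2\Delta g\sigma_2-2\Delta g^2\sigma_1$ to $h$. Equating the two
second-order expressions gives
\begin{equation}
S(g,g)+4(\Delta g\sigma_2,\Delta g\sigma_2)=4\int\Delta Fg^2\,ds .
\label{id2}
\end{equation}
The Green function $G=(i\epsilon-h)^{-1}$ satisfies
$\sigma_2G\sigma_2=-G^\dagger$. Hence the form $(g\sigma_2,g\sigma_2)$ has the
nonnegative kernel
$\Pi(s,s_1)=\pi T\sum_\epsilon{\rm tr}\,[G(s,s_1)]^\dagger G(s,s_1)$. The
relation $G\Delta\sigma_2G=(i/2)[G,\sigma_3]$ gives
$\int\Pi(s,s_1)\Delta(s_1)ds_1=F(s)$, and Eq.~(\ref{id2}) becomes
\begin{equation}
S(g,g)=2\iint\Pi(s,s_1)\Delta(s)\Delta(s_1)[g(s)-g(s_1)]^2\,ds\,ds_1\ge0 .
\label{pos}
\end{equation}

Equations (\ref{comm})--(\ref{nuj}) and (\ref{id1}) yield
\[
\omega\int gj\,ds=\omega\int g\varphi'\,ds-(g'\sigma_3,Z)
=\int g'(\nu+U)\,ds .
\]
The density and the current therefore derive from a single function
$\theta({\bf R},{\bf v})$ on the Fermi surface,
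\begin{equation}
\nu=-(\omega\theta+U),\qquad j=\theta'.
\label{theta}
\end{equation}
From now on we sum over the orbits, so that $\int ds$ becomes $\int d\Sigma$.
Put $\tilde Z=Z+w\sigma_3$ and
${\cal E}=(\tilde Z,\tilde Z)+S(\varphi,\varphi)$. Equations (\ref{nuj}),
(\ref{id1}), (\ref{pos}) and the Schwarz inequality give
\begin{equation}
\int(g\nu+\psi'j)\,d\Sigma=S(\psi,\varphi)-(g\sigma_3+\psi',\tilde Z)
\le\Big[{\cal E}\int(g^2+\psi'^2)\,d\Sigma\Big]^{1/2}.
\label{schwarz}
\end{equation}
Since ${\cal D}$ is antisymmetric, Eq.~(\ref{Z}) implies $(Z,X+Z)=0$. For $g=-w$
and $\psi=\varphi$ the middle expression in Eq.~(\ref{schwarz}) then equals
${\cal E}$, while by Eq.~(\ref{cont}) the left one equals $-\int U\nu\,d\Sigma$.
Choosing next $g=\nu$ and $\psi=\theta$, we obtain
\begin{equation}
\int(\nu^2+\theta'^2)\,d\Sigma\le{\cal E}=-\int U\nu\,d\Sigma
\le\int U^2\,d\Sigma ,
\label{bound}
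\end{equation}
where the last step uses the first. This bound is independent of $\lambda$ and
$T$. Thus $\theta$ and $\theta'$ have weak limits along a subsequence as
$\lambda\to0$, and the limiting $\theta$ is continuous on each orbit, including
the points where it crosses $R=R_*$.

To identify the limit, first let $g$ be supported strictly inside the core.
Equations (\ref{Z}), (\ref{nuj}) and (\ref{theta}) give
\begin{equation}
\int g(\theta-\varphi)\,d\Sigma
=-\big((\omega-{\cal D})^{-1}g\sigma_3,\,X\big).
\label{core}
\end{equation}
Let $\Delta_1$ be the minimum gap in a ball inside the core that is slightly
larger than the support of $g$. Consider two states with
$|\varepsilon_a-\varepsilon_b|<\Delta_1/4$. If one of them has
$|\varepsilon|<\Delta_1/2$, it reaches the support only by tunneling, with an
amplitude $\exp(-{\rm const}\,\Delta_1)$. Otherwise $K_{ab}$ contains the factor
$\exp(-\Delta_1/2T)$. Such pairs are negligible, and the norm of
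$(\omega-{\cal D})^{-1}g\sigma_3$ is $O(1/\Delta_1)$, which is exponentially
small in $1/\lambda$. On the other hand, $(X,X)\le\int(w^2+\varphi'^2)d\Sigma$.
Our assumption of a slowly varying phase, used only here, is that this integral
grows at most as a power of $1/\lambda$. Expression (\ref{core}) then tends to
zero, and in the core the limiting $\theta$ does not depend on the direction of
${\bf v}$.

Next, for any $g$, Eqs.~(\ref{comm})--(\ref{nuj}) and (\ref{id1}) give
\begin{equation}
W(g)\equiv\int\big[g'\theta'+\omega g(\omega\theta+U)\big]d\Sigma
=S(g,\varphi)+2(\Delta g\sigma_2,\tilde Z).
\label{W}
\end{equation}
If $g$ depends only on ${\bf R}$, then $W(g)=0$ by Eq.~(\ref{cont}). If $g$ is
bounded and supported strictly inside the shell, the Schwarz inequality and
Eqs.~(\ref{id2}), (\ref{gap}), (\ref{tail}) and (\ref{bound}) give
\[
W(g)^2\le4{\cal E}\int\Delta Fg^2\,d\Sigma
\le\frac{4{\cal E}}{\lambda}\max g^2\int_{{\rm supp}\,g}\Delta^2\,d^3R
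=O(\lambda).
\]
Let ${\cal K}$ be the space of functions $g$ with $g$ and $g'$ square integrable
that depend only on ${\bf R}$ in the core. Any such function is a function of
${\bf R}$ plus a function vanishing in the core, so the two kinds of test
functions span a dense set in ${\cal K}$. The limiting $\theta$ therefore belongs
to ${\cal K}$ and satisfies $W(g)=0$ for all $g\in{\cal K}$. This problem has a
unique solution, so the limit does not depend on the subsequence. After the
continuation $\omega\to-iE$ it reads
\begin{equation}
\nu=-\frac{\cal L}{{\cal L}-E^2}\,U,\qquad
\int\theta\,{\cal L}\theta\,d\Sigma=\int\theta'^2\,d\Sigma,\qquad
\theta\in{\cal K}.
\label{L}
\end{equation}
The response at imaginary frequencies is the Stieltjes transform of the
absorption spectrum, so the latter converges as well, at any fixed resolution.
The squared excitation frequencies thus form the spectrum of the operator
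${\cal L}$, which depends on $T$, $T_c$ and $\lambda$ only through $x$.

The eigenvalue problem for ${\cal L}$ can be solved exactly. In the core it is
the hydrodynamic equation of Ref.~\cite{BP},
\begin{equation}
\tfrac13(1-R^2)\nabla^2\theta-{\bf R}\cdot\nabla\theta+E^2\theta=0 .
\label{heq}
\end{equation}
With a real normalized spherical harmonic $Y_{lm}$, the regular solution is
$\theta=f(R)Y_{lm}$, where
\begin{equation}
f=R^l\,{}_2F_1\big(-\alpha,\alpha+l+2;l+\tfrac32;R^2\big),\qquad
E^2=l+\tfrac43\alpha(\alpha+l+2),
\label{f}
\end{equation}
and $\alpha$ need not be an integer. In the shell $\theta''+E^2\theta=0$.
Consider an orbit that leaves the core with $u=\hat{\bf R}\cdot\hat{\bf v}>0$.
The condition $|{\bf R}(\tau)|=R_*$ shows that it returns after a time
$\tau\in(0,\pi)$, at an angular distance $\Theta$ from the exit point, with
\begin{equation}
\cot\tau=\frac{\kappa}{2R_*v_*u},\qquad
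\cos\Theta=\cos\tau+\frac{v_*u}{R_*}\sin\tau,\qquad \kappa=1-2v_*^2 .
\label{tau}
\end{equation}
(The same time of flight occurs in Ref.~\cite{LVS}.) By continuity $\theta$
takes the core values $\theta_1$ and $\theta_2$ at the ends of this arc, and
\[
\theta(s)=\frac{\theta_1\sin E(\tau-s)+\theta_2\sin Es}{\sin E\tau}.
\]
Such pinning of a phase field by Andreev reflection is known for a single wire
between two superconductors \cite{Maslov}.

The arc contributes
$E[(\theta_1^2+\theta_2^2)\cos E\tau-2\theta_1\theta_2]/\sin E\tau$ to
$\int(\theta'^2-E^2\theta^2)ds$. The measure of arcs per unit area of the
boundary is $v_*^2u\,du/2$, and averaging over their azimuth replaces $\theta_2$
by $P_l(\cos\Theta)\theta_1$ in the cross term. The core contributes the surface
term $v_*^3\theta\,\partial_R\theta/3$ per unit area. With $\theta=Y_{lm}$ on the
boundary, the total is
\begin{equation}
\int(\theta'^2-E^2\theta^2)\,d\Sigma=R_*^2v_*^2\,Q_l(E).
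\label{form}
\end{equation}
An eigenfunction must also be stationary with respect to its amplitude on the
boundary. This gives our main result,
\begin{equation}
Q_l(E)\equiv\frac{v_*}{3}\,\frac{d\ln f}{dR}\bigg|_{R_*}
-E\int_0^1u\,du\,\frac{P_l(\cos\Theta)-\cos E\tau}{\sin E\tau}=0 .
\label{disp}
\end{equation}
Damped modes are the zeros $E-i\gamma$ of $Q_l$ continued from the upper half
plane.

Two exact solutions provide a check. For $l=1$ and $E=1$ one has $f=R$, and both
terms in Eq.~(\ref{disp}) equal $v_*/3R_*$. For $l=0$ and $E=2$ one has
$f=1-2R^2$, and both equal $4R_*v_*/3\kappa$. The dipole and breathing modes thus
stay at $\Omega$ and $2\Omega$ for every $x$, as required by the Kohn theorem and
by scale invariance \cite{Castin}.

The zeros of $\sin E\tau$ are the transitions between Andreev levels on an arc.
They form a continuum, in which
\begin{equation}
{\rm Im}\,Q_l(E+i0)=-\pi\sum_{k\ge1}
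\Big\{u\Big|\frac{du}{d\tau}\Big|\big[1-(-1)^kP_l(\cos\Theta)\big]
\Big\}_{\tau=k\pi/E}.
\label{Im}
\end{equation}
Its structure changes at $\kappa=0$, that is, at $x_c=\sqrt2-1$. For $x>x_c$ the
time $\tau$ grows with $u$ from $0$ to $2\arcsin v_*$, and the continuum begins
at
\begin{equation}
E_{\rm th}=\frac{\pi\Omega}{2\arcsin[1/(1+x)]}>2\Omega .
\label{th}
\end{equation}
Above $E_{\rm th}$ the term $k=1$ in Eq.~(\ref{Im}) is nonzero, and all terms
have the same sign, so every mode is damped. Below $E_{\rm th}$ the modes are
undamped. The derivative of expression (\ref{form}) with respect to $E^2$ is
$-\int\theta^2d\Sigma$. Hence $Q_l$ has at most one zero between consecutive
poles, and the number of undamped modes is finite for each $l$.

Let $E_{nl}(x)$ be these frequencies in increasing order, starting from $n=0$.
When $x$ increases, the space ${\cal K}$ shrinks, while the quadratic form in
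Eq.~(\ref{L}) and the norm stay the same. For $R_*=1$ the spectrum is that of
Eq.~(\ref{hydro}). The minimax principle therefore shows that $E_{nl}(x)$ exists
whenever $E^{(0)}_{nl}<E_{\rm th}$, and that
\begin{equation}
E_{nl}(x_1)\le E_{nl}(x_2)\le E^{(0)}_{nl},\qquad x_c<x_1<x_2 .
\label{mono}
\end{equation}

For large $x$ the shift can be found for all $n$ and $l$. Let $\phi$ be the
solution of Eq.~(\ref{heq}) that is regular at $R=1$ and equals $Y_{lm}$ there.
In the shell we write $\theta=\phi+\eta$, where $\eta$ vanishes at the ends of
each arc. Then
\[
\eta''+E^2\eta=-\xi,\qquad
\xi=\phi''+E^2\phi
=\big(v_iv_k-\tfrac13v^2\delta_{ik}\big)\partial_i\partial_k\phi ,
\]
and the left side of Eq.~(\ref{form}) is lower than its hydrodynamic value by
$\int\xi\eta\,d\Sigma$. The hydrodynamic value vanishes at $E^{(0)}_{nl}$ with
the slope $-\int\phi^2d\Sigma$, and is linear for $|\delta E^2|\ll v_*$. As the
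arcs are short, $\tau=O(v_*)$, we obtain
\begin{equation}
\delta E^2=-\int\eta'^2\,d\Sigma\Big/\int\phi^2\,d\Sigma ,
\label{shift0}
\end{equation}
with relative corrections of order $v_*^2$.

To this accuracy $\eta''=-\xi$, and the derivatives of $\phi$ can be taken at
$R=1$. On an arc the radial velocity is $-s$, with $|s|<p=v_*u$, and the
tangential velocity ${\bf v}_\perp$ is constant, with $v_\perp^2=v_*^2-p^2$. Thus
\[
\xi=A\big(s^2-v_\perp^2/2\big)-2s\,{\bf B}\cdot{\bf v}_\perp
+{\bf v}_\perp\cdot C\,{\bf v}_\perp ,
\]
where $A=\partial_R^2\phi-\nabla^2\phi/3$, ${\bf B}$ is the radial-tangential
part of $\partial_i\partial_k\phi$, and $C$ is its traceless tangential part.
Integrating with $\eta(\pm p)=0$ and averaging over the azimuth gives
\[
\int\eta'^2ds=A^2\Big(\frac{2p^7}{63}-\frac{2p^5v_\perp^2}{15}
+\frac{p^3v_\perp^4}{6}\Big)+\frac{4}{45}B^2p^5v_\perp^2
+\frac16\,{\rm tr}\,C^2\,p^3v_\perp^4 .
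\]
The measure of arcs is $p\,dp/2$, so that, with $\oint$ taken over the unit
sphere,
\begin{equation}
\int\eta'^2d\Sigma=\frac{v_*^9}{2835}
\oint\big(5A^2+4B^2+6\,{\rm tr}\,C^2\big)\equiv\frac{v_*^9}{2835}\,b_{nl}.
\label{eta}
\end{equation}
Put $L=l(l+1)$ and $E=E^{(0)}_{nl}$. Equation (\ref{heq}) and its radial
derivative at $R=1$ give $\partial_R\phi=E^2Y_{lm}$ and
$\partial_R^2\phi=(3E^4-7E^2+2L)Y_{lm}/5$. Hence
$A=[2E^2(E^2-4)+3L]Y_{lm}/5$, $\oint B^2=L(E^2-1)^2$ and
$\oint{\rm tr}\,C^2=L(L-2)/2$, and
\begin{equation}
b_{nl}=\tfrac15\big[2E^2(E^2-4)+3L\big]^2+4L(E^2-1)^2+3L(L-2).
\label{b}
\end{equation}
The radial part of $\phi$ is proportional to $R^lP_n^{(1/2,\,l+1/2)}(2R^2-1)$,
and the norm of the Jacobi polynomial gives the denominator in
Eq.~(\ref{shift0}). For fixed $n$ and $l$ we finally have
\begin{equation}
E_{nl}^2=E^{(0)2}_{nl}-\frac{8\Omega^2}{2835\pi}\,
\frac{(2n+l+2)\,(n+l+1)!\,\Gamma(n+3/2)}{n!\,\Gamma(n+l+3/2)}\,
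\frac{b_{nl}}{(1+x)^9}\,\big[1+O(x^{-2})\big].
\label{shift}
\end{equation}
For the quadrupole mode $b_{02}=116$. This agrees with the direct expansion of
Eq.~(\ref{disp}), in which the orders $v_*$, $v_*^3$ and $v_*^5$ cancel and
$Q_2(\sqrt2)\simeq-116v_*^7/2835$. Apart from the constant phase, $b_{nl}$
vanishes only for the dipole and breathing modes. By Eq.~(\ref{mono}), all other
undamped modes lie strictly below the values (\ref{hydro}). The difference
decreases only as a power of $\ln(T_c/T_*)$.

The widths can also be found explicitly for large $x$. Let $v_*\to0$ at fixed
$l$ and fixed $\zeta=Ev_*$, with $\zeta$ not an odd multiple of $\pi/2$. Then
$\tau\simeq2v_*u$ and $P_l\to1$, and the integral in Eq.~(\ref{disp}) becomes
\[
I(\zeta)=\int_0^1u\tan[(\zeta+i0)u]\,du,\qquad
{\rm Im}\,I=\frac{\pi^2N_\zeta^2}{2\zeta^2},
\]
where $N_\zeta$ is the number of positive odd multiples of $\pi/2$ below $\zeta$.
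With $R=\sin z$, the function $y=Rvf$ obeys
$d^2y/dz^2+(q^2-L/\sin^2z)y=0$, where $q=2\alpha+l+2\simeq\sqrt3E$. Near the edge
it is therefore proportional to $\sin(qz-\pi l/2)\simeq\sin(qv-\pi\alpha)$, and
Eq.~(\ref{disp}) reduces to
\[
\cot(\sqrt3\zeta-\pi\alpha)=c(\zeta),\qquad
c(\zeta)=\frac1{\sqrt3\zeta}-\sqrt3\,I(\zeta).
\]
Since $dE/d\alpha\simeq2/\sqrt3$, the damping rate is
\begin{equation}
\gamma=\frac{\Omega}{\sqrt3\pi}\ln\Big|\frac{c(\zeta)-i}{c(\zeta)+i}\Big| .
\label{gamma}
\end{equation}
It vanishes for $\zeta<\pi/2$, in agreement with Eq.~(\ref{th}). For large
$\zeta$, away from the excluded points, $I\to i/2$ and
\begin{equation}
\gamma\to\frac{2\ln(2+\sqrt3)}{\sqrt3\pi}\,\Omega\approx0.48\,\Omega .
\label{gammainf}
\end{equation}
These widths persist at $T=0$, for frequencies far below the central gap. The
estimate $\exp(-T_c/\Omega)$ describes how weakly the in-gap states penetrate to
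the center of the trap. It does not control the damping, because the phase modes
extend to the boundary of the core, where those states are reflected.

We turn to the lowest quadrupole mode, which was proposed in Ref.~\cite{BP} as a
signature of pairing. At $x=x_c$ all arcs have $\tau=\pi/2$ and $\cos\Theta=u$.
Writing the hypergeometric series at $R_*^2=1/2$ as $\sum t_k$ with $t_0=1$, we
have
\begin{equation}
Q_2=\frac23\,\frac{\sum(k+1)t_k}{\sum t_k}
-E\,\frac{1-4\cos(\pi E/2)}{8\sin(\pi E/2)},\qquad
\frac{t_{k+1}}{t_k}=\frac{k(k+4)+3(2-E^2)/4}{(k+1)(2k+7)} .
\label{Q2}
\end{equation}
This function has no poles for $0<E\le\sqrt2$. At $E=1.37$, $1.38$ and $1.39$ it
equals $0.0311$, $0.0042$ and $-0.0235$. Its lowest zero is thus
$E_c\approx1.3815$, where $dQ_2/dE\approx-2.74$. By Eq.~(\ref{mono}), for all
$x\ge x_c$ the mode is undamped and
\begin{equation}
1.38\,\Omega<E_{02}(x)<\sqrt2\,\Omega .
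\label{quad}
\end{equation}

For $x<x_c$ the time $\tau$ decreases with $u$ from $\pi$ to $2\arcsin v_*$. The
lowest band of the continuum then extends from $\Omega$ up to
$\pi\Omega/(2\arcsin v_*)$, and it covers $E_c$ as soon as $\kappa$ becomes
negative. The resonant arcs have $\tau_c=\pi/E_c$ and
$u\simeq\kappa\tan\tau_c$, and for them $\cos\Theta\simeq\cos\tau_c$. Their weight
is of order $\kappa^2$, so the simple zero of $Q_2$ moves continuously off the
real axis. Equation (\ref{Im}) gives, for $x$ just below $x_c$,
\begin{equation}
\gamma_{02}\simeq\frac{\pi[1+P_2(\cos\tau_c)]\sin\tau_c}
{|\cos\tau_c|^3\,|dQ_2/dE|}\,\kappa^2\Omega
\approx3.6\,\kappa^2\Omega\approx7.3\,(x_c-x)^2\Omega .
\label{onset}
\end{equation}

A second line appears at the same point. On an orbit $R^2=(1+e\cos2s)/2$, the
squared angular momentum is $(1-e^2)/4$, so that $e^2$ is distributed uniformly
between $0$ and $1$. The orbits with $e<-\kappa$ never enter the core, and they
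absorb from the drive $U=R^2Y_{2m}$ at exactly $2\Omega$. The energy-weighted sum
rule is $\int U'^2d\Sigma$. After averaging over orientations, $U'^2$ is
proportional to $R^2v^2+({\bf R}\cdot{\bf v})^2/3$, whose mean on an orbit is
$(1-e^2/3)/4$. These orbits therefore carry the fraction
\begin{equation}
\frac65\int_0^{\kappa^2}\Big(1-\frac{e^2}{3}\Big)d(e^2)
=\frac{\kappa^2(6-\kappa^2)}{5},\qquad x<x_c,
\label{weight}
\end{equation}
of the sum rule. It tends to unity as $x\to0$, and the response of the
collisionless normal gas is recovered.

These results are the leading order in $\lambda$, and the large-$x$ expansions
are taken after $\lambda\to0$. In particular, ``undamped'' means that the width
vanishes in this limit. We have not calculated the corrections at finite
$\lambda$, which include the Hartree shift and will round off the thresholds.
The numerical studies \cite{GKU,U} concern moderate coupling, so only a
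qualitative comparison is possible. They show the same sequence as
Eqs.~(\ref{quad})--(\ref{weight}): a sharp quadrupole line close to
$\sqrt2\Omega$ at $T=0$, and damping with a second peak at higher temperatures.
A downshift of the radial quadrupole mode ahead of the collisionless regime has
also been observed at strong coupling \cite{Alt}, with the sign given by
Eq.~(\ref{mono}).

In conclusion, the weak coupling spectrum of a trapped superfluid Fermi gas at
$T,\Omega\ll T_c$ is a one-parameter family given by Eq.~(\ref{disp}), and the
hydrodynamic spectrum is its end point at $x\to\infty$. The ballistic shell
lowers the undamped frequencies, except those of the dipole and breathing modes,
and damps all modes above $E_{\rm th}$ even at zero temperature. The quadrupole
line stays sharp and within $2.5\%$ of $\sqrt2\Omega$ as long as
$\lambda\ln[T_c/\max(T,\Omega)]$ exceeds $\sqrt2-1$. Below this value it
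broadens, and the strength passes to the line at $2\Omega$ while the center of
the cloud is still deeply superfluid.

\end{document}
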